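\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Db}{\overline{\mathcal{D}}_{\mathsf G}}
\newcommand{\nG}{\nabla_{\mathsf G}}
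\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The Poisson Sigma Model with corners]{On the Modular Anomaly and the Space of States of the Poisson Sigma Model with Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the modified differential Quantum Master Equation for the globalized Poisson Sigma Model to all orders, for every Poisson manifold, on every compact oriented surface with boundary, and for every arrangement of the $\eta=0$, $\E$ and $\X$ boundary conditions. Unimodularity is not needed. The modular anomaly is cancelled by a bulk and a boundary counterterm, and if $\eta=0$ is imposed somewhere, the boundary and corner operators are unchanged. We also compute the cohomology of the space of states of an interval with its two corners. It is the algebra of the global Kontsevich star product. The multiplication disk of the relational symplectic groupoid induces this product, and handles contribute only exact terms.
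\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The relational symplectic groupoid of a Poisson manifold $(\sP,\Pi)$ is described by the Poisson Sigma Model on disks whose boundary alternates between polarized arcs and arcs on which $\eta=0$. With a view to quantizing it, Cattaneo, Moshayedi and Wernli \cite{CMW} studied such boundary conditions in the BV-BFV formalism of \cite{CMR}. Their main theorems \cite[Section 7]{CMW} say that, once corner terms are added to the quantum Grothendieck BFV operator $\nG$, one has
\begin{equation}\label{eq:main}
\nG\psi=0,\qquad \nG^2=0 .
\end{equation}
The first identity is the \textsf{modified differential Quantum Master Equation}.

Two problems remain. First, the proof of \eqref{eq:main} builds on \cite{CMW4}, where the theory is assumed to be unimodular. This hypothesis is not repeated in the statements of \cite{CMW}, but their state does not satisfy \eqref{eq:main} without it (Example \ref{ex:fail}). Second, \cite[Section 8.1]{CMW} asks whether the states of the groupoid give the global Kontsevich star product, and what handles contribute. For constant $\Pi$ the product was obtained in \cite{CMW2}.

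The closest work on the first problem is due to Moshayedi \cite[Theorem C]{Mo}. On a surface with an $\eta=0$ arc he regularizes short loops by a relative primitive of the residual diagonal, and obtains the master equation through one loop. His result holds at a fixed background, or on an affine target with a parallel density. It assumes a propagator and Stokes identities, which he verifies for the once-punctured torus. The same paper treats interval sewing through second order. The counterterm given by a primitive of the Euler form goes back to Cattaneo and Felder \cite[Section 2]{CF08}. For closed surfaces see \cite{BCM}, and for a single type of boundary condition see also \cite{CZ}.

\subsection{Main results}
Let $\Sigma$ be a compact connected oriented surface with nonempty boundary $\de_0\Sigma\cup\de_1\Sigma\cup\de_2\Sigma$. We impose $\eta=0$ on $\de_0\Sigma$, and use the $\X$-representation on $\de_1\Sigma$ and the $\E$-representation on $\de_2\Sigma$. The pieces are arcs or circles in any order. In particular an $\X$-arc may meet an $\E$-arc, a case not considered in \cite{CMW}.

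\begin{thm*}[\ref{thm:main}]
For every Poisson manifold, every formal exponential map and every such $\Sigma$, the state $\psi$ and the operator $\nG$ of Definition \ref{def:state} satisfy \eqref{eq:main} to all orders. If $\de_0\Sigma\neq\varnothing$ or $\chi(\Sigma,\de_1\Sigma)=0$, the counterterms can be chosen so that they change the state only, and not the operator.
\end{thm*}

The condition in the last sentence cannot be dropped (Proposition \ref{prop:sharp}). The mechanism is as follows. A bulk counterterm moves the anomaly to the boundary, where we concentrate it on $\de_0\Sigma$. There it is a $1$-cocycle of the deformed Grothendieck connection. It is therefore exact, whatever the modular class of $\Pi$.

For the second problem, let $\cA\cong C^\infty(\sP)[[\eps]]$ be the algebra of the global Kontsevich star product \cite{K,CFT}. Let $L_{l+1}$ be the disk with one $\X$-arc and $l$ $\E$-arcs, separated by $\eta=0$ arcs.

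\begin{thm*}[\ref{thm:coh}, \ref{thm:star}]
The state of the strip $L_2$ identifies $\cA$ with the cohomology of the space of states of an $\X$-arc with its two corners. Under this identification the state of $L_{l+1}$, evaluated on $f_1,\dots,f_l\in\cA$, is $f_1\star\dots\star f_l$. If $\Sigma$ has no $\X$-circle and is not a disk with at most one $\X$-arc, then its state, evaluated on any observables, is exact.
\end{thm*}

This answers the questions of \cite[Section 8.1]{CMW} in cohomology, with sewing defined by inverting the state of the strip. We do not prove that this sewing agrees with the Fourier-type gluing formula of \cite{CMR}; see Section \ref{sec:outlook}.

Several ingredients are known. The local operators on the two types of boundary and at a corner are those of \cite{K}, \cite{CF07} and \cite{CFFR}, and the fiberwise Koszul duality behind Theorem \ref{thm:coh} is that of \cite{CFFR}. We rederive what we need, so that all signs follow from one convention. Propagators obtained by reflection appear in \cite{CMR,Mo}, and Hodge propagators for this model in \cite{BCM}. Our space of states is modeled on Chen's iterated integrals \cite{Ch}.

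\subsection{Summary}
\begin{itemize}
\item In Section \ref{sec:setup} we fix notation and define the space of states.
\item In Section \ref{sec:stokes} we construct the boundary and corner operators and prove their Stokes identities.
\item In Section \ref{sec:QME} we cancel the anomaly, prove the main theorem and discuss its sharpness.
\item In Section \ref{sec:RSG} we compute the states of the relational symplectic groupoid.
\item In Section \ref{sec:outlook} we list what remains open.
\item In Appendix \ref{app:prop} we construct the propagator.
\end{itemize}

\section{The globalized Poisson Sigma Model}\label{sec:setup}

\subsection{Formal geometry}
Let $n=\dim\sP\geq1$. We put $\eps=-\mathrm{i}\hbar$ and rescale $\eta$ so that $\hbar$ appears nowhere else. Sections of $\widehat ST^*\sP\otimes\bigwedge T\sP$ are functions of fiber coordinates $y^i$ of degree $0$ and $\xi_i$ of degree $1$. All degrees are total degrees. We write
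\[
\cE=\widehat ST^*\sP[[\eps]],\qquad \cB=\textstyle\bigwedge T\sP[[\eps]],\qquad \dv=\sum_i\de_{\xi_i}\de_{y^i}.
\]
For even $a$, the fiberwise Schouten bracket is $[a,f]=\dv(af)-(\dv a)f-a\dv f$.

Fix a positive density $\mu$ on $\sP$ and a linear connection preserving it. We only use local frames of volume one. In such a frame the connection is $\dd_A=\dd+[A,\ ]$, where $A$ is a $1$-form, bilinear in $y$ and $\xi$, with $\dv A=0$. Its curvature is $F=\dd A+\frac12[A,A]$.

A formal exponential map $\varphi$ gives the flat Grothendieck connection $D_{\mathsf G}=\dd_A+[R,\ ]$. Here $R=-\xi_i\dd x^i+O(y)$ is a global $1$-form, linear in $\xi$. The cohomology of $D_{\mathsf G}$ on $\Omega(\sP;\widehat ST^*\sP)$ vanishes in positive degree, and $\sigma\mapsto\sigma|_{y=0}$ identifies the flat sections with $C^\infty(\sP)$ \cite{CFT}. Put $\widehat\Pi=\mathsf T\varphi^*\Pi$. The bulk vertex is $a=\eps\widehat\Pi+R$, of degree $2$. In a frame it satisfies
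\begin{equation}\label{eq:MC}
\dd(A+a)+\tfrac12[A+a,A+a]=0 .
\end{equation}

\subsection{Boundary conditions and residual fields}
The $\eta$-fluctuation vanishes on $N=\de_0\Sigma\cup\de_2\Sigma$, and the $X$-fluctuation vanishes on $D=\de_1\Sigma$. A \textsf{side} is a component of $N$ or of $D$; it is an interval or a circle. We give $\Sigma$ right-angled \textsf{corners} exactly at the points of $N\cap D$.

The \textsf{local models} are the plane, the half-plane bounded by $N$ or by $D$, and the two quadrants with one side of each type. Let $G$ be the group generated by the reflections in the sides of a model. Let $\nu$ be the character of $G$ which is $-1$ on the reflection in $N$ and $+1$ on the reflection in $D$. The model propagator is
\begin{equation}\label{eq:model}
\frac1{2\pi}\sum_{g\in G}\nu(g)\,\dd\arg(gp-q).
\end{equation}
The following proposition is proved in Appendix \ref{app:prop}.

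\begin{prop}\label{prop:prop}
There are spaces $\sfH_N,\sfH_D$ of closed forms on $\Sigma$ representing $H^\bullet(\Sigma,N)$ and $H^\bullet(\Sigma,D)$, and a $1$-form $\theta$ on $\Sigma\times\Sigma$, smooth off the diagonal, with the following properties.
\begin{enumerate}
\item[(P1)] The pullbacks of $\theta$ to $N\times\Sigma$ and $\Sigma\times D$ vanish, and $\dd\theta=-h$. Here $h\in\sfH_N\otimes\sfH_D$ is the reproducing kernel of the Poincar\'e pairing, so that $\int_\Sigma h(z,z)=\chi(\Sigma,D)$.
\item[(P2)] Near $(x,x)$, in a suitable complex coordinate, $\theta$ is the model propagator at $x$ plus a smooth form. If $x\in\de\Sigma$, the pullback of this smooth form to the diagonal of a side through $x$ vanishes.
\item[(P3)] For all $p,q$, including $p=q$, and all $\alpha\in\sfH_N$, $\alpha'\in\sfH_D$,
\[
\int_z\theta(p,z)\theta(z,q)=\int_z\theta(p,z)\alpha(z)=\int_z\alpha'(z)\theta(z,q)=0.
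\]
\end{enumerate}
The same holds in the half-planes and quadrants, with $\sfH_N=\sfH_D=0$ and $h=0$.
\end{prop}

The \textsf{residual fields} are $\sfx\in\sfH_D\otimes T\sP$, of degree $0$, and $\sfe\in\sfH_N\otimes T^*\sP$, of degree $1$. Let $\cO_\Sigma$ be the bundle of formal power series in their components. We use $\mu$ to identify half-densities with functions. The BV Laplacian $\Delta$ is the second order operator with constant coefficients which pairs $\sfe$ with $\sfx$ by
\[
\Delta\big(\sfe_i(p)\,\sfx^j(q)\big)=\delta_i^j\,h(p,q).
\]
For a function $B$ of $y$ and $\xi$ put $S_B=\int_\Sigma B(\sfx,\sfe)$. On $\Omega(\sP;\cO_\Sigma)$ we consider the globally defined operator
\[
\bd=\dd_A+\Delta+S_F .
\]

\subsection{The space of states}
A \textsf{field} on a side $J$ is an element of $\Omega(J\times\sP;\cE)$ if $J\subset N$, and of $\Omega(J\times\sP;\cB)$ if $J\subset D$. Its coefficients in $y$ or $\xi$ are the composite fields $[\E_I]$ or $[\X^I]$ of \cite{CMR,CMW}.

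\begin{defn}[Words and states]
A \textsf{word} assigns a finite sequence $u_1|\cdots|u_k$ of fields, called letters, to each side. On a circle the sequence is cyclic. The letter $u$ has degree $|u|-1$. A word is \textsf{admissible} if its letters on $N$ vanish on $\de_0\Sigma$. A \textsf{state} is a map from admissible words to $\Omega(\sP;\cO_\Sigma)[[\eps]]$ which is $\Omega(\sP)[[\eps]]$-multilinear in the letters.
\end{defn}

We write formulas only for words made of fields of degree one. The general case follows by multiplying each field by an auxiliary parameter of suitable degree and extracting the parameters with the Koszul rule. Coefficients are moved to the left before a form is integrated. Stokes' theorem then reads
\begin{equation}\label{eq:stokes}
\dd\int_{\mathsf C}W=\int_{\mathsf C}\dd W+(-1)^{|W|-\dim\mathsf C}\int_{\de\mathsf C}W,
\end{equation}
and the same holds with $\dd+\Delta$ in place of $\dd$.

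Let $T$ be an $\Omega(\sP)[[\eps]]$-valued function of words on the two sides meeting at a corner $C$. We put
\[
(T\smile\Psi)(w)=\sum T(w')\Psi(w'').
\]
Here $w'$ consists of any number, possibly zero, of the letters nearest to $C$ on each of the two sides, and $w''$ is the rest of $w$.

\section{Boundary and corner operators}\label{sec:stokes}

In this section words need not be admissible.

\subsection{The bulk counterterm}
Fix a $1$-form $\kappa$ on $\de\Sigma$ which vanishes near the corners and satisfies
\begin{equation}\label{eq:kappa}
\int_{\de\Sigma}\kappa=-\chi(\Sigma,D).
\end{equation}

\begin{lem}\label{lem:tau}
There is a $1$-form $\tau$ on $\Sigma$ with $\dd\tau=-h(z,z)$ whose pullback to $\de\Sigma$ is $\kappa$. Put $a_\tau=a+\tau\dv a$. In a frame, $v=A+a_\tau$ satisfies
\begin{equation}\label{eq:bulkQME}
\dd v+\tfrac12[v,v]+h(z,z)\dv v=0 .
\end{equation}
\end{lem}

\begin{proof}
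Extend $\kappa$ to a form $\tau_0$ on $\Sigma$. By \eqref{eq:kappa}, the form $h(z,z)+\dd\tau_0$ has integral zero. It therefore has a primitive whose pullback to $\de\Sigma$ vanishes, and subtracting this from $\tau_0$ gives $\tau$.

Put $v_0=A+a$, so that $v=v_0+\tau\dv v_0$. From $\dv^2(v_0^2)=0$ we get $\dv[v_0,v_0]=-2[v_0,\dv v_0]$. Hence
\[
\dd v+\tfrac12[v,v]=(1+\tau\dv)\big(\dd v_0+\tfrac12[v_0,v_0]\big)-h(z,z)\dv v_0 .
\]
Now use \eqref{eq:MC} and $\dv v=\dv v_0$.
\end{proof}

The pullback of $a_\tau$ to a side is $a_\kappa=a+\kappa\dv a$, and its pullback to a corner is $a$.

\subsection{Feynman rules}
We use the compactified configuration spaces of \cite{AS}, \cite[Section 5]{K} and \cite[Appendix A]{CMW}. Let $\mathsf C_{r,w}$ be the space of $r$ bulk points of $\Sigma$ and one boundary point for each letter of $w$, in the order given by $w$. Let $\widetilde{\mathsf C}_{r,w}$ be the corresponding space for a half-plane modulo translations and dilations, or for a quadrant modulo dilations.

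These spaces are compact manifolds with corners, and the forms \eqref{eq:model} extend smoothly to them. By (P2), so does $\theta$. A face of codimension one is the collapse of a single cluster to a bulk point, a boundary point or a corner. If the cluster has $r'$ bulk and $k'$ boundary points, these cases require $r'\ge2$, $2r'+k'\geq2$ and $2r'+k'\geq1$ respectively.

We orient an open configuration space by the orientation of the bulk points and by $\dd t_1\cdots\dd t_k$. The boundary points are listed in the order in which their letters are multiplied. We orient the quotients by
\begin{equation}\label{eq:or}
\mathrm{or}(\mathsf{Conf})=\dd t\,\dd\varrho\;\mathrm{or}(\widetilde{\mathsf C})\ \text{ (half-plane)},\qquad
\mathrm{or}(\mathsf{Conf})=-\dd\varrho\;\mathrm{or}(\widetilde{\mathsf C})\ \text{ (quadrant)},
\end{equation}
where $t$ is the translation and $\varrho$ the dilation parameter.

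Given vertices $v_p$ at points $z_p$, let $\dv_{pq}=\sum_i\de_{\xi_i}^{(p)}\de_{y^i}^{(q)}$, where the superscript indicates the factor on which the derivative acts. The sum of all Feynman graphs on these vertices is
\[
W(v_1,v_2,\dots)=\ev\,\exp\Big(\sum_{p\neq q}\theta(z_p,z_q)\dv_{pq}\Big)(v_1\otimes v_2\otimes\cdots).
\]
The map $\ev$ multiplies the factors after a substitution. On $\Sigma$ it substitutes $\sfx(z_p),\sfe(z_p)$ for $y,\xi$ in the factor $p$. In the $N$-half-plane it sets $\xi=0$, in the $D$-half-plane it sets $y=0$, and in a quadrant it does both.

\begin{defn}[Untwisted state and operators]
With $r$ bulk vertices in each term, we put
\begin{align*}
\psi^\circ(w)&=\sum_r\frac1{r!}\int_{\mathsf C_{r,w}}W(a_\tau,\dots,a_\tau,w),\\
m(w)&=\sum_r\frac1{r!}\int_{\widetilde{\mathsf C}_{r,w}}W(a_\kappa,\dots,a_\kappa,w)&&\text{(half-plane)},\\
T^\circ_C(w)&=\sum_r\frac1{r!}\int_{\widetilde{\mathsf C}_{r,w}}W(a,\dots,a,w|_C)&&\text{(quadrant at $C$)}.
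\end{align*}
The last two sums run over the clusters allowed above. In $m$, the point of the side is a parameter common to all vertices, so $m(w)$ is again a field.

The operator $b^\circ$ on words is the sum of two terms. The first applies $\dd_A$, including the differential along the side, to one letter. The second replaces a block of consecutive letters, possibly empty, by its image under $m$. Both are summed over all positions.
\end{defn}

The sums are finite in each order in $\eps$, since $R$ is a $1$-form on $\sP$. The degree of $\psi^\circ$ is $0$, while $m$, $b^\circ$ and $T_C^\circ$ have degree $1$. All of them are independent of the frame.

\subsection{Globalization}
The next lemma allows us to compute in a frame.

\begin{lem}\label{lem:linear}
In a frame, replace $a$ by $A+a$ and $\dd_A$ by $\dd$. Then $b^\circ$ and $T^\circ_C$ are unchanged, and $\psi^\circ$ is multiplied by $e^{S_A}$. Moreover,
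\[
e^{-S_A}(\dd+\Delta)e^{S_A}=\bd .
\]
In particular $\bd^2=0$.
\end{lem}

\begin{proof}
Since $\dv A=0$, the only new vertex is $A$. It has one incoming and one outgoing leg. All integrals converge absolutely, so we may integrate over its position first.

On $\Sigma$, (P3) shows that the result vanishes unless both legs are residual fields, and then it is $S_A$. This gives the factor $e^{S_A}$.

In a local model, suppose that the group of translations and dilations, or of dilations, acts freely on the remaining points. Use these points to fix the action. The integral over the position of $A$ vanishes by degree if fewer than two edges are attached, and by (P3) otherwise. Two cases are left. A vertex $A$ alone gives zero, since $A$ vanishes at $y=0$ and at $\xi=0$. A vertex $A$ together with one letter $u$ in a half-plane gives $[A,u]$, since the edge is $\dd\alpha/\pi$ with $\alpha\in(0,\pi)$. This term turns $\dd$ into $\dd_A$.

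Finally, let $(\ ,\ )$ be the bracket generated by $\Delta$. The conjugated operator is
\[
\dd+\Delta+(S_A,\ )+\dd S_A+\tfrac12(S_A,S_A)+\Delta S_A .
\]
As $h$ is the reproducing kernel, $(S_A,\ )$ is the natural action of $A$ on $\cO_\Sigma$, and $(S_A,S_A)=S_{[A,A]}$. Also $\Delta S_A=\int_\Sigma h(z,z)\dv A=0$.
\end{proof}

\subsection{The Stokes identities}

\begin{prop}\label{prop:stokes}
We have
\begin{align}
(b^\circ)^2&=0,\label{eq:S1}\\
\dd\circ T^\circ_C+T^\circ_C\circ b^\circ&=T^\circ_C\smile T^\circ_C,\label{eq:S2}\\
\bd\circ\psi^\circ&=\psi^\circ\circ b^\circ+\sum_CT^\circ_C\smile\psi^\circ.\label{eq:S3}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{lem:linear} we may work in a frame, with the vertex $v=A+a_\tau$ and the operators $\dd$ and $\dd+\Delta$. We first apply \eqref{eq:stokes} to $\psi^\circ(w)$, where the sign in front of the boundary term is $+$.

\emph{The interior.} By the definition of $\Delta$,
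\[
(\dd+\Delta)\ev=\ev\Big(\dd+\sum_{p,q}h(z_p,z_q)\dv_{pq}\Big).
\]
The terms with $p\neq q$ cancel against $\dd\theta=-h$. The terms with $p=q$ vanish on letters, since a letter depends only on $y$ or only on $\xi$. So the interior contributes the action of $\dd$ on the letters, and the insertion of one bulk vertex $\dd v+h(z,z)\dv v$.

\emph{Bulk faces.} By (P2), an edge inside the cluster restricts to
\[
\tfrac1{2\pi}\dd\arg(z_p-z_q)+\beta ,
\]
where $\beta$ is a $1$-form in the position of the cluster, the same for all $p,q$. All other forms depend on the cluster only through its position.

For $r'\geq3$ points the face vanishes by Kontsevich's lemma \cite[Lemma 6.6]{K}. That lemma says that any product of $2r'-3$ angle forms has integral zero over the configurations of $r'$ points in the plane modulo translations and dilations.

For two points, the two possible edges carry the same $1$-form, so only the single edges contribute. The fiber integral applies $\dv_{12}+\dv_{21}$ to $v\otimes v$. It comes with two signs, which cancel: the circle is oriented clockwise, and the angle form has to pass an odd coefficient. By the Leibniz rule, the external edges act on the resulting vertex $[v,v]$. These faces thus insert $\frac12[v,v]$. By \eqref{eq:bulkQME}, they cancel the bulk vertex coming from the interior.

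\emph{Boundary faces.} Let a cluster collapse to $x\in N$. By (P1), edges leaving the cluster vanish, and so does $\sfe(x)$. By (P2), edges inside it become model propagators. The form $\tau$ restricts to $\kappa$. Edges entering the cluster, and the residual field $\sfx$, depend only on $x$. By the Leibniz rule, they act on the fiber integral as on a single letter. Summing over the number of bulk points in the cluster, we see that its block of letters is replaced by its image under $m$.

For the sign, note that the outward conormal is $-\dd\varrho$. By \eqref{eq:or}, a block preceded by $i$ letters contributes $(-1)^i$ times the integral with the even field $m(\cdots)$ in its place. This is the Koszul sign with which $\psi^\circ$ extends to such a word. The case $x\in D$ is the same, with $y$ and $\xi$ exchanged and the edges reversed. Together with the action of $\dd$ on the letters, these faces give $\psi^\circ(b^\circ w)$.

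\emph{Corner faces.} At a corner $C$, all edges between the cluster and its complement vanish, as do $\sfx$, $\sfe$ and $\tau$. The integral therefore factors. Each boundary point contributes an odd letter and an odd $\dd t$, so the cluster can be moved to the front without a sign. By \eqref{eq:or}, the face gives $T_C^\circ(w')\psi^\circ(w'')$. This proves \eqref{eq:S3}.

\emph{The local models.} Here $h=0$, and $A+a_\kappa$ and $A+a$ satisfy the Maurer--Cartan equation, by pulling back \eqref{eq:bulkQME}. The faces are the ones just computed.

In a half-plane we divide by a group of even dimension. The boundary orientation of a face is then the quotient of the orientation used above, and we get the same terms with $m$ in place of $\psi^\circ$. Since $m$ is odd, extracting an odd parameter from it costs a sign. The result is $\dd\circ m+m\circ b^\circ=0$. These are the relations of a curved $A_\infty$-algebra, and they give \eqref{eq:S1} on intervals and on circles.

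In a quadrant, both the sign in \eqref{eq:stokes} and the orientation of the faces are reversed. So the terms are again the same, and the corner faces give $T^\circ_C(w')T^\circ_C(w'')$. Since $T^\circ_C$ is odd, we obtain \eqref{eq:S2}.
\end{proof}

\section{The modified differential Quantum Master Equation}\label{sec:QME}

The operator $b^\circ$ does not preserve admissible words, since it inserts the field $m(\varnothing)$ all along $N$. This is the anomaly on $\de_0\Sigma$, and we remove it by twisting.

\subsection{The boundary counterterm}
Let $b_k$ be the component of $b^\circ$ on a side $J\subset N$ which turns $k$ letters into one. For a field $\Gamma$ of degree one on $N$, put
\[
b_k^\Gamma(u_1,\dots,u_k)=\sum b_{k+j}(\Gamma,\dots,\Gamma,u_1,\Gamma,\dots,\Gamma,u_k,\Gamma,\dots,\Gamma),
\]
summed over all ways of inserting $j\geq0$ copies of $\Gamma$. These operations again satisfy the $A_\infty$-relations.

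\begin{prop}\label{prop:counter}
There are $\gamma\in\eps\,\Omega^1(\sP;\cE)$ and $\lambda\in\Omega^0(\sP;\cE)$, with $\lambda|_{y=0}=0$ and independent of $\Sigma$ and $\kappa$, such that $\Gamma=\gamma+\kappa\lambda$ satisfies
\[
b_0^\Gamma=0,\qquad b_1^\Gamma=\dd_J+\Db+\kappa M,\qquad b_2^\Gamma(u,u')=u\star u',\qquad b_k^\Gamma=0\quad(k\geq3).
\]
Here $\star$ is the fiberwise Kontsevich product, $\Db$ is the flat connection of \cite{CFT}, and $M$ is an operator on $\cE$ which vanishes modulo $\eps$.
\end{prop}

\begin{proof}
In the $N$-half-plane every $\xi$ must be used by an edge, and the number of edges must be $2r+k-2$. The vertices $\eps\widehat\Pi$ have two factors $\xi$. The vertices $R$ and $\eps\kappa\dv\widehat\Pi$ have one, and $\kappa\dv R$ has none. Hence
\[
k+\sum_{\text{bulk vertices}}(2-\text{number of }\xi)=2 .
\]
So $b_k=0$ for $k\geq3$. Only $\eps\widehat\Pi$ occurs in $b_2$, which is Kontsevich's product
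\[
f\star g=fg+\tfrac\eps2\widehat\Pi^{ij}\de_if\,\de_jg+\cdots.
\]
Since $\kappa^2=0$, we can write
\[
b_1=\dd_J+\mathcal D_{\mathsf G}+\kappa M_0,\qquad b_0=F^\sP+\kappa c_0 ,
\]
with $\mathcal D_{\mathsf G}=D_{\mathsf G}+O(\eps)$ and $M_0=O(\eps)$. The only graph in $F^\sP$ of order $\eps^0$ is a cycle on two vertices $R$. It vanishes by (P3), so $F^\sP=O(\eps)$.

The first step is that of \cite{CFT}. Suppose that the curvature $F^\sP+\mathcal D_{\mathsf G}\gamma+\gamma\star\gamma$ is $O(\eps^j)$. By the relation $b_1^\gamma b_0^\gamma=0$ at $\kappa=0$, its leading coefficient is $D_{\mathsf G}$-closed, hence exact. A correction of $\gamma$ of order $\eps^j$ removes it. By induction we find $\gamma$ for which the curvature vanishes. Then $\Db=\mathcal D_{\mathsf G}+[\gamma,\ ]_\star$ is flat. It equals $D_{\mathsf G}$ modulo $\eps$. So its cohomology vanishes in positive degree, and $\sigma\mapsto\sigma|_{y=0}$ identifies its flat sections with $C^\infty(\sP)[[\eps]]$.

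Now restore $\kappa$. We have $b_0^\gamma=\kappa c$, where $c\in\Omega^1(\sP;\cE)$ does not depend on $\kappa$. The $A_\infty$-relations hold for every $1$-form $\kappa$ on an interval. For $\kappa=\dd t$, the relation $b_1^\gamma b_0^\gamma=0$ gives $\Db c=0$. Hence $c=\Db\lambda$ for some $\lambda$. After subtracting a flat section we have $\lambda|_{y=0}=0$. Then
\[
b_0^{\gamma+\kappa\lambda}=\kappa c+b_1^\gamma(\kappa\lambda)+(\kappa\lambda)\star(\kappa\lambda)=\kappa(c-\Db\lambda)=0,
\]
and $M=M_0+[\lambda,\ ]_\star$.
\end{proof}

The operator $M$ is a quantization of the modular vector field; compare \cite{W,Do}.

\subsection{The twisted state}
Let $e^\Gamma w$ be the sum of all words obtained from $w$ by inserting copies of $\Gamma$ on $N$. On an empty circle, $j\geq 1$ copies have weight $1/j$.

\begin{defn}[State and quantum Grothendieck BFV operator]\label{def:state}
Put $\psi=\psi^\circ\circ e^\Gamma$ and $T_C=T_C^\circ\circ e^\Gamma$. Let $b$ be $b^\circ$ with $b_k$ replaced by $b_k^\Gamma$ on $N$. We define
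\[
\nG\Psi=\bd\circ\Psi-(-1)^{|\Psi|}\Psi\circ b-\sum_CT_C\smile\Psi .
\]
\end{defn}

These series converge. There are at most $n$ insertions of $\gamma$, and $\kappa\lambda$ vanishes at the corners. In $\psi$, each $\lambda$ contains a factor $y$, which must be contracted with some $\xi$ or replaced by $\sfx$. For a fixed word and a fixed order in $\eps$, the number of factors $\xi$ is bounded. So only finitely many terms have a given degree in the residual fields.

In terms of the action, $\psi$ is the state of \cite{CMW} with the two counterterms
\[
\int_\Sigma\tau\,\dv(\eps\widehat\Pi+R)+\int_N\kappa\,\lambda .
\]

\begin{rem}[Comparison with \cite{CMW}]\label{rem:compare}
A state gives a functional $\sum_k\Psi(\mathbb F|\cdots|\mathbb F)$ of a boundary field $\mathbb F$, with weights $1/k$ on circles. For $\psi$ this is the expansion in composite fields of the full state. On such functionals, $b$ acts as a first order operator in the composite fields. Where $\kappa=0$, it is the sum over graphs collapsing at the boundary that defines $\widetilde{\boldsymbol\Omega}^{\X}$ and $\widetilde{\boldsymbol\Omega}^{\E,\gamma}$ in \cite{CMW}. At a corner between $\de_0\Sigma$ and $\de_1\Sigma$, the operator $T_C$ is multiplication by their sum $T(C)$ over graphs collapsing at $C$. Our states also remember the order of the boundary points, so the identities below refine those for functionals.
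\end{rem}

\begin{thm}[modified differential Quantum Master Equation]\label{thm:main}
For every $(\sP,\Pi)$, $\varphi$ and $\Sigma$, and every $\kappa$ satisfying \eqref{eq:kappa}, the operator $\nG$ acts on the space of states, and
\[
\nG^2=0,\qquad\nG\psi=0 .
\]
If $\de_0\Sigma\neq\varnothing$ or $\chi(\Sigma,\de_1\Sigma)=0$, one can choose $\kappa$ to vanish on $\de_1\Sigma\cup\de_2\Sigma$. Then $\nG$ is the uncorrected operator, that is, the one given by the same formula with $\kappa=0$.
\end{thm}

\begin{proof}
We have $b^\circ e^\Gamma=e^\Gamma b$, and $e^\Gamma$ is compatible with the splitting of a word at a corner. So \eqref{eq:S1}--\eqref{eq:S3} hold for $b$, $T_C$ and $\psi$. Since $b_0^\Gamma=0$ and the other $b_k^\Gamma$ are local along $N$, the operator $b$ preserves admissible words. Equation \eqref{eq:S3} is $\nG\psi=0$.

Put $\mathsf D\Psi=\bd\circ\Psi-(-1)^{|\Psi|}\Psi\circ b$. Then $\mathsf D^2=0$ by \eqref{eq:S1} and Lemma \ref{lem:linear}. The operator $b$ is a coderivation for the splitting of words, so \eqref{eq:S2} gives
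\[
\mathsf D(T_C\smile\Psi)+T_C\smile\mathsf D\Psi=T_C\smile T_C\smile\Psi .
\]
The operators $T_C\smile$ of different corners anticommute, since they are odd and remove letters from different ends. Hence $\nG^2=0$.

If $\de_0\Sigma\ne\varnothing$, choose $\kappa$ with support in the interior of $\de_0\Sigma$. If $\chi(\Sigma,D)=0$, choose $\kappa=0$. In both cases $\kappa$ vanishes on $D$, and $\kappa M$ annihilates every admissible letter on $N$. The operators $T_C$ never involve $\kappa$.
\end{proof}

\begin{rem}
One can also include a $2$-form $\omega$ as in \cite{CMW}. If $\omega\in\Omega^2(\sP;\cE)$ satisfies $D_{\mathsf G}\omega=0$ and $[\widehat\Pi,\omega]=0$, then $a+\eps\omega$ satisfies \eqref{eq:MC}, and the proofs above apply to it without change.
\end{rem}

\subsection{Sharpness}
We first show that the counterterms are needed, already for the boundary conditions of \cite{CMW}.

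\begin{ex}\label{ex:fail}
Let $\sP=\mathfrak g^*$ for a non-unimodular Lie algebra $\mathfrak g$, with Lebesgue measure and $\varphi_x(y)=x+y$. Then $\dv a=\eps c^i\xi_i$ for a constant $c\neq0$. Let $\Sigma$ be a round hemisphere with one $\E$-arc and one $\eta=0$ arc. Let $\psi'$ be the state defined with $\tau=0$ and $\kappa=0$.

By the proof of Proposition \ref{prop:stokes}, the uncorrected operator sends $\psi'$ to the state with one extra vertex $\eps h(z,z)c^i\xi_i$. Evaluate this on the letter $\beta(t)y^j$, where $\beta\geq0$ is a bump function on the $\E$-arc. At order $\eps$, in form degree zero and at $\sfx=\sfe=0$, we get
\[
\pm\eps c^j\int_t\beta(t)\int_zh(z,z)\theta(z,t).
\]
Here $h(p,q)$ is the normalized area form in $p$. The form $\theta(z,\cdot)$ is closed away from $z$, so it has period $\pm1$ on the boundary. By rotational symmetry, the inner integral is $\pm\dd t/2\pi$. The result is nonzero for some $j$.
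\end{ex}

Next we show that, without an $\eta=0$ arc, the operator itself may have to change. The argument is the classical relation between traces and the modular class \cite{W,CF08}.

\begin{prop}\label{prop:sharp}
Let $\Sigma$ be the disk with $\de\Sigma=\de_2\Sigma$. Suppose that a state $\Psi$ of degree zero is closed for the uncorrected operator and agrees with $\psi$ modulo $\eps$. Then $\mu$ is invariant under all Hamiltonian vector fields. In particular $\Pi$ is unimodular.
\end{prop}

\begin{proof}
The residual fields are $n$ even variables $\sfx^i$ and $n$ odd variables $\sfe_i$. Given a compactly supported element of $\Omega(\sP;\cO_\Sigma)$, take the coefficient of $\sfe_1\cdots\sfe_n$ at $\sfx=0$. Its part of form degree $n$ is a section of $\det T^*\sP\otimes\det T\sP$, hence a function. Let $I$ be the integral of this function against $\mu$. Then $I\circ\bd=0$. Indeed, $\Delta$ lowers the degree in $\sfe$, the function $S_F$ vanishes at $\sfx=0$, and Stokes' theorem applies to $\dd_A$ because $\mu$ is parallel.

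Let $\rho$ be a $1$-form on $\de\Sigma$ of integral one, and let $f,g$ be $\Db$-flat sections with compact support. The uncorrected $b$ sends the cyclic word $f|\rho g$ to $\pm\rho[f,g]_\star$. Hence $I(\Psi(\rho[f,g]_\star))=0$.

Modulo $\eps$, the only contribution to $I(\psi(\rho f))$ has $n$ vertices $R$, each with a leaf $\sfe$. These use up the form degree and leave no edges. As $\lambda|_{y=0}=0$, we get $\pm\int f|_{y=0}\,\mu$. It follows that $\int\{f_0,g_0\}\mu=0$ for all $f_0,g_0\in C_c^\infty(\sP)$, which is the claim.
\end{proof}

\section{The relational symplectic groupoid}\label{sec:RSG}

\subsection{Observables}
Let $\cA$ be the algebra of $\Db$-flat sections of $\cE$, with the product $\star$. This is the global quantization of \cite{CFT}. In this section $D$ is a union of $k\geq0$ intervals, and $\kappa$ vanishes on $D$.

Let $\cK_\Sigma$ be the complex of states defined only on words with no letters on $N$. It is a complex because $b_0^\Gamma=0$. If $w$ is a word on $N$ whose letters vanish at the corners, then $\psi(w\otimes\,\cdot\,)\in\cK_\Sigma$, and Theorem \ref{thm:main} gives
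\begin{equation}\label{eq:partial}
\nG\big(\psi(w\otimes\,\cdot\,)\big)=\psi(bw\otimes\,\cdot\,).
\end{equation}

Choose $1$-forms $\rho_1,\dots,\rho_l$ of integral one, supported in disjoint intervals in the interior of $\de_2\Sigma$, and numbered in their order along the boundary. For $f_j\in\cA$, the word $w$ with letters $f_j\rho_j$ satisfies $bw=0$. So
\[
\psi_\Sigma(f_1,\dots,f_l):=\psi(w\otimes\,\cdot\,)\in\cK_\Sigma
\]
is closed of degree zero. Moving $\rho_j$ within an interval on which $\kappa=0$, and which does not meet the other supports, changes it by an exact term. To see this, apply \eqref{eq:partial} with the letter $\beta f_j$, where $\dd\beta$ is the difference of the two forms.

The disks $L_{l+1}$ all have the same decomposition into $N$ and $D$, and we give them the same metric. They have no residual fields, and we take $\tau=0$ and $\kappa=0$. They therefore share one complex $\cK$, the space of states of an $\X$-arc with its two corners. By \eqref{eq:partial}, the strip defines an $\Omega(\sP)$-linear chain map
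\[
s\colon(\Omega(\sP;\cE),\Db)\longrightarrow(\cK,\nG),\qquad s(\sigma)=\psi_{L_2}(\sigma\rho\otimes\,\cdot\,).
\]

\subsection{Cohomology of the space of states}

\begin{thm}\label{thm:coh}
\begin{enumerate}
\item The map $s$ is a quasi-isomorphism. Thus $H^0(\cK)\cong\cA$, and $H^j(\cK)=0$ for $j\neq0$.
\item If $\Sigma$ is not a disk with $k\leq1$, then $H^0(\cK_\Sigma)=0$. In particular $\psi_\Sigma(f_1,\dots,f_l)$ is exact.
\end{enumerate}
\end{thm}

\begin{proof}
We repeatedly use that a map of complexes with complete descending filtrations is a quasi-isomorphism if its associated graded map is one.

(1) A state is determined by its values on letters of form degree zero along $\sP$. Filter $\cK$ by the order in $\eps$ plus the form degree on $\sP$ of these values, and filter $\Omega(\sP;\cE)$ in the same way. In the associated graded complexes, all bulk vertices, $\gamma$ and the differential along $\sP$ drop out. The differential of the source becomes zero.

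What remains of $\nG$ has three parts: the differential along the arc, the exterior product of neighboring letters, and the corner terms. A corner term without bulk points has no edges, so it consists of a single letter. It evaluates this letter at the corner and at $\xi=0$. We thus obtain the dual of the two-sided bar complex of $\Omega(D)\otimes\bigwedge T\sP$, with trivial modules at the two ends.

Restrict to letters which are constant along $D$. This is a quasi-isomorphism. Indeed, filter by the length of words and apply the Poincar\'e lemma on $D$, whose homotopy is $C^\infty(\sP)$-linear. We are left with the sections of the bundle of standard complexes computing
\[
\mathrm{Ext}_{\bigwedge T\sP}(\R,\R)=\widehat ST^*\sP .
\]
For fixed length and fixed number of factors $\xi$ these bundles have finite rank, so taking sections commutes with taking cohomology. The cohomology lies in degree zero. The component in $S^jT^*\sP$ of a class is its value on the cycles $u|\cdots|u$ of length $j$, with $u\in T\sP$.

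We evaluate $s(\sigma)$ on such a cycle. For $t\in N$, the form $\theta(\cdot,t)$ is closed and vanishes on $N$. By (P2), its integral over a small half-circle around $t$ tends to $\pm1$. Stokes' theorem gives $\int_D\theta(\cdot,t)=\pm1$. The only graph has one edge from each letter $u$ to $\sigma$. Therefore
\[
s(\sigma)(u|\cdots|u)=\pm\,\de_u^j\sigma(0)\int_{t\in N}\rho(t)\int_{t_1<\dots<t_j}\prod_i\theta(t_i,t)=\pm\frac1{j!}\,\de_u^j\sigma(0).
\]
So the associated graded map of $s$ is a quasi-isomorphism.

(2) Put $d_\Sigma=\dim H^\bullet(\Sigma,D)$. As $N\neq\varnothing$, we have $H^2(\Sigma,D)=0$. The residual fields therefore form $nd_\Sigma$ conjugate pairs, each with one variable of degree $0$ and one of degree $-1$. By the formal Poincar\'e lemma, the cohomology of $(\cO_\Sigma,\Delta)$ is a line bundle in degree $-nd_\Sigma$, spanned by the product of the odd variables.

If $k=0$, then $\cK_\Sigma=(\Omega(\sP;\cO_\Sigma)[[\eps]],\bd)$ and $d_\Sigma\geq2$. Filtering by form degree shows that the cohomology lies in degrees at most $n-nd_\Sigma<0$.

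If $k\geq1$, then $d_\Sigma=k-\chi(\Sigma)\geq1$. The boundary and corner operators of each $\X$-arc are those of the strip. So we have a chain map
\[
s^{\otimes k}\otimes1\colon\ \Omega\big(\sP;\cE^{\widehat\otimes k}\,\widehat\otimes\,\cO_\Sigma\big)\longrightarrow\cK_\Sigma ,
\]
where the source carries the tensor product of the differentials $\Db$ and $\bd$. It is defined on the completed tensor product because, for a fixed word and order in $\eps$, $s(\sigma)$ depends on a finite jet of $\sigma$. The proof of (1), applied to each arc, shows that it is a quasi-isomorphism. The only change is that $\Delta$ survives on both associated graded complexes.

Reduce the source modulo $\eps$, and filter it by form degree plus degree in the fiber coordinates $y_1,\dots,y_k$. The leading differential is
\[
-\sum_{j=1}^k\dd x^i\frac{\de}{\de y_j^i}+\Delta .
\]
The first summand is a Koszul differential, with cohomology only in form degree zero. Hence the cohomology is concentrated in degree $-nd_\Sigma\neq0$. By $\eps$-adic completeness, the same holds before reducing modulo $\eps$.
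\end{proof}

\subsection{Kontsevich's star product}

\begin{thm}\label{thm:star}
For $l\geq0$ and $f_1,\dots,f_l\in\cA$, we have in $H^0(\cK)$
\[
\big[\psi_{L_{l+1}}(f_1,\dots,f_l)\big]=\big[s(f_1\star\dots\star f_l)\big].
\]
\end{thm}

\begin{proof}
All these states are restrictions of the state of the disk with $N=\de_2\Sigma$, so we may use arbitrary letters supported in the interior of $N$. For $l=0$, the letter $1\cdot\rho$ has no edges and integrates to one, so $s(1)=\psi_{L_1}$. The case $l=1$ is the definition of $s$.

Let $l\geq2$. Choose $\rho'$ of integral one, supported after $\rho_l$. Let $\beta$ be the compactly supported function with $\dd\beta=\rho_{l-1}-\rho'$. It equals $1$ on the support of $\rho_l$, and $0$ on the supports of $\rho_1,\dots,\rho_{l-2}$. With a parameter $\varsigma$ of degree one, put
\[
w=f_1\rho_1|\cdots|f_{l-2}\rho_{l-2}|\varsigma\beta f_{l-1}|f_l\rho_l .
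\]
Omitting the first $l-2$ letters from the notation, Proposition \ref{prop:counter} gives
\[
bw=\varsigma\big(-f_{l-1}\rho_{l-1}|f_l\rho_l+f_{l-1}\rho'|f_l\rho_l+(f_{l-1}\star f_l)\rho_l\big).
\]
The state vanishes on the middle word, because the supports of its last two letters are in the wrong order. By \eqref{eq:partial}, $\psi_{L_{l+1}}(f_1,\dots,f_l)$ is cohomologous to $\psi_{L_l}(f_1,\dots,f_{l-2},f_{l-1}\star f_l)$. The claim follows by induction.
\end{proof}

A strip should act as the identity. So we sew an $\X$-arc to an $\E$-arc by applying $s^{-1}$ to a class in $H^0(\cK)$ and inserting the resulting observable. With this rule, Theorem \ref{thm:star} shows that sewing the disks $L_{l+1}$ gives the class of the sewn disk. In particular $L_1$ is the unit, and both ways of sewing two copies of $L_3$ give $L_4$. By Theorem \ref{thm:coh}(2), adding handles or holes to $L_3$ gives an exact state. A sum over genera thus leaves the product unchanged.

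\section{Outlook}\label{sec:outlook}

\subsection{Gluing}
We have proved sewing in cohomology, for disks with one outgoing arc. It remains open to compare $s^{-1}$ with the Fourier-type pairing of \cite{CMR}, and to sew general surfaces at the level of cochains. Results through second order are in \cite{Mo}.

\subsection{Handles}
Theorem \ref{thm:coh}(2) concerns states that are formal power series in the residual fields, with no condition at infinity. It makes no statement about oscillatory integrals over these fields, or about classical solutions with nontrivial holonomy. We have also not computed the cohomology in the presence of $\X$-circles, although Theorem \ref{thm:main} covers them.

\appendix
\section{On the Propagator}\label{app:prop}

We prove Proposition \ref{prop:prop}.

\subsection{Construction}
Let $G$ be $\mathbb Z/2$ or $(\mathbb Z/2)^2$, with one generator for each nonempty set among $N$ and $D$. Glue $|G|$ copies of $\Sigma$ along $N$ and $D$. This gives a closed connected oriented surface $\widetilde\Sigma$ with fundamental domain $\Sigma$, on which the generators act as reflections. Let $o$ be the orientation character, let $\nu$ be as in \eqref{eq:model}, and put $\nu'=o\nu$. Choose a $G$-invariant metric. The harmonic forms transforming by $\nu$ and by $\nu'$ restrict to spaces $\sfH_N$ and $\sfH_D$ representing $H^\bullet(\Sigma,N)$ and $H^\bullet(\Sigma,D)$.

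Let $\mathcal G(p,q)$ be the Green function of $\widetilde\Sigma$, with mean zero in each variable. In a complex coordinate it is $\frac1{2\pi}\log|p-q|$ plus a smooth function. Put
\[
\tilde\theta=*_p\dd_p\mathcal G+*_q\dd_q\mathcal G .
\]
Near the diagonal, $\tilde\theta$ is $\frac1{2\pi}\dd\arg(p-q)$ plus a smooth form. It is the usual Hodge propagator: off the diagonal $\dd\tilde\theta=-\tilde h$, where $\tilde h$ is the kernel of the harmonic projection. Moreover $(g\times g)^*\tilde\theta=o(g)\tilde\theta$. We define
\[
\theta=\sum_{g\in G}\nu(g)\,(g\times1)^*\tilde\theta,\qquad h=\sum_{g\in G}\nu(g)\,(g\times1)^*\tilde h .
\]

\subsection{Boundary conditions and singularities}
The form $\theta$ transforms by $\nu$ in the first variable and by $\nu'$ in the second. This gives the boundary conditions in (P1). For $\alpha'\in\sfH_D$, unfolding the sum over $G$ gives
\[
\int_{p\in\Sigma}h(p,q)\alpha'(p)=\int_{p\in\widetilde\Sigma}\tilde h(p,q)\alpha'(p)=\alpha'(q),
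\]
and similarly for $\sfH_N$. So $h$ is the reproducing kernel. Its integral over the diagonal is the supertrace of the identity of $\sfH_D$, which is $\chi(\Sigma,D)$.

Near $(x,x)$, only the terms with $g$ in the stabilizer of $x$ are singular. In a complex coordinate which linearizes the stabilizer, their singular parts add up to \eqref{eq:model}. The smooth remainder transforms under the stabilizer in the same way as $\theta$. So it vanishes when its first variable is restricted to $N$, or its second variable to $D$. This proves (P2).

\subsection{Integrals over a bivalent vertex}
Each integrand in (P3) transforms by $\nu\nu'=o$, so we may integrate over $\widetilde\Sigma$. The components of $\theta(p,z)$ and $\theta(z,q)$ along $z$ are $*\dd u$ and $*\dd u'$, where
\[
u(z)=\sum_g\nu(g)\mathcal G(gp,z),\qquad u'(z)=\sum_g\nu'(g)\mathcal G(z,gq).
\]
The first integral is thus $\int\dd u\wedge\dd u'$. Remove disks of radius $\varrho$ around the singular points and apply Stokes' theorem. On the boundary circles $u=O(\log\varrho)$, while $\dd u'$ restricts to the differential of a smooth function. So the boundary terms are $O(\varrho\log\varrho)$, also when $p=q$, and the integral vanishes.

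Now let $\alpha$ be harmonic. If it is a $0$-form, the other two integrals vanish by degree. If it is a $1$-form, then $\int*\dd u\wedge\alpha=\pm\int\dd u\wedge*\alpha=0$, and likewise for $u'$. If it is a $2$-form, it is a multiple of the area form, and the integrals vanish because $\mathcal G$ has mean zero.

For a half-plane or a quadrant, use $\widetilde\Sigma=\mathbb C$ and $\mathcal G=\frac1{2\pi}\log|p-q|$. At least one of $\nu,\nu'$ is nontrivial. So one of $u,u'$ is $O(|z|^{-1})$ at infinity and the other is $O(\log|z|)$, with the corresponding bounds on derivatives. There is therefore no boundary term at infinity, and the same arguments apply. \qed

\end{document}
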